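\documentclass[11pt,a4paper]{article}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\Const}{\ensuremath{\mathsf{Const}}}
\newcommand{\Log}{\ensuremath{\mathsf{Log}}}
\newcommand{\Sqrt}{\ensuremath{\mathsf{Sqrt}}}

\title{The Four Space Regimes of Out-of-Order Membership\\ in Regular Languages}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the \emph{out-of-order membership} problem for a language $L$, an algorithm knows the length $n$ of a word, receives each letter once together with its position, in adversarial order, and must decide whether the word is in $L$. Amarilli, Labbe and Paperman showed that the analogous evaluation problem for a finite monoid has deterministic space complexity $O(1)$, $\Theta(\log n)$ or $\Theta(n)$. They left the classification of semigroups and of regular languages open.

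We complete both classifications. Every regular language and every finite semigroup has space complexity $O(1)$, $\Theta(\log n)$, $\Theta(\sqrt n)$ or $\Theta(n)$. All four regimes occur, and they are delimited by three decidable conditions that say when two letters can be exchanged. For instance, testing whether a word over $\{a,b,c\}$ has the scattered subword $abc$ takes $\Theta(\sqrt n)$ bits. On the other hand, $a^*b^*a^*b^*a^*b^*$, for which the best known bound was $O(\sqrt n)$, takes $\Theta(\log n)$ bits.

The square-root regime is caused by the order being unknown: if the order is announced in advance, this regime merges with the logarithmic one and the others do not change.
\end{abstract}

\section{Introduction}
\label{sec:intro}

A finite automaton checks a regular property with a constant amount of memory, provided that the input comes from left to right. Packets on a network, or the results of parallel tasks, need not come in this order. One can always buffer them and run the automaton at the end, but this takes linear memory. It is natural to ask for which properties one can do better.

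Amarilli, Labbe and Paperman~\cite{ALP} formalized this question as \emph{out-of-order membership}. A regular language $L$ is fixed and the length $n$ of the input $w$ is known. The pairs $(i,w[i])$ then arrive once each, in an order chosen by an adversary, and the algorithm must finally say whether $w\in L$. In the variant called \emph{out-of-order evaluation}, the letters belong to a finite monoid or semigroup and the algorithm must output their product.

The main theorem of~\cite{ALP} classifies monoids. The space complexity is constant for the variety $\mathbf{Com}$ of commutative monoids, logarithmic for the other monoids of a variety $\mathbf{FL}\lor\mathbf{Com}$, and linear for the rest. Much less was known in the absence of a neutral element. For semigroups, \cite{ALP} identifies the constant regime as $\mathbf{Li}\lor\mathbf{Com}$. For languages, it gives individual algorithms, including one in $O(\sqrt n)$ space for $a^*b^*a^*b^*a^*b^*$. It asks whether that bound is optimal, whether some semigroup lies strictly between logarithmic and linear space, which languages take constant space, and more generally how to classify the remaining cases. This paper answers these questions.

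\subparagraph*{Related work.}
The closest work is~\cite{ALP}, and we know of no later progress on the questions above. Our algorithms extend three of its ideas: storing a few blocks of length $\sqrt n$ in full, storing the first and last occurrences of each letter, and summing the positions of a letter and their squares.

Tesson and Th\'erien~\cite{TT} classified the \emph{communication complexity} of regular languages in several two-party models, in which the players may hold empty letters. First and last occurrences already appear in their simultaneous protocols. For arbitrary languages, bounded communication under all partitions was characterized by Szegedy~\cite{Szegedy}. The lower bounds of~\cite{ALP} use fooling sets, and are in effect one-way communication bounds. We will see that this method cannot establish the square-root regime.

Regular languages have also been classified by \emph{sliding window} space~\cite{GHLMS}, by \emph{query complexity}, either quantum~\cite{AGS} or under a regular promise~\cite{ALP2}, and by \emph{circuit size}~\cite{GM1,GM2}. These are different resources. The circuit classification of G\"oller and Manuel is the nearest in technique: like ours, it does not assume a neutral letter, and it counts and replaces letters within residue classes of positions. The underlying use of the periodicity of a morphism goes back at least to~\cite{BCST}.

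\subparagraph*{Contributions.}
Our main result (Theorem~\ref{thm:main}) is an effective classification of all regular languages and finite semigroups into four regimes, with upper and lower bounds that match up to constant factors. It is summarized in Table~\ref{tab:summary}.

In Section~\ref{sec:problem}, we split the input into \emph{tracks}, which are residue classes of positions. We define an equivalence on tracks that is preserved by inserting letters, and which plays the role of the missing neutral letter. The regimes are described by three conditions on this equivalence, called \Const, \Log\ and \Sqrt.

The next three sections each give an algorithm when one condition holds and a lower bound when it fails. Section~\ref{sec:const} separates $O(1)$ from $\Omega(\log n)$, and Section~\ref{sec:sqrt} separates $O(\sqrt n)$ from $\Omega(n)$. Section~\ref{sec:log}, which contains most of the work, separates $O(\log n)$ from $\Omega(\sqrt n)$. Its lower bound compares streams that use \emph{different} orders.

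In Section~\ref{sec:consequences}, we derive equations for the semigroup regimes, and we show that only three regimes remain when the order is known in advance. We conclude in Section~\ref{sec:conclusion}. One combinatorial proof is sketched in the main text and given in full in the appendix.

\begin{table}[t]
\centering\small
\begin{tabular}{ccccl}
\toprule
\textbf{Space} & \textbf{Monoids}~\cite{ALP} & \textbf{Semigroups} & \textbf{Languages} & \textbf{Tight example}\\
\midrule
$O(1)$ & $\mathbf{Com}$ & $\mathbf{Li}\lor\mathbf{Com}$~\cite{ALP} & \Const & $(ab)^*$~\cite{ALP}\\
$O(\log n)$ & $\mathbf{FL}\lor\mathbf{Com}$ & Eqs.~\eqref{eq:log1}, \eqref{eq:log2} & \Log & $(a^*b^*)^m$, Ex.~\ref{ex:runs}\\
$O(\sqrt n)$ & $\mathbf{FL}\lor\mathbf{Com}$ & Eq.~\eqref{eq:sqrt} & \Sqrt & $\Sigma^*a\Sigma^*b\Sigma^*c\Sigma^*$, Ex.~\ref{ex:abc}\\
$O(n)$ & all & all & all & $\Sigma^*aa\Sigma^*$~\cite{ALP}\\
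\bottomrule
\end{tabular}
\caption{The monoids, semigroups and regular languages that admit each space bound.}
\label{tab:summary}
\end{table}

\section{Problem Statement and First Results}
\label{sec:problem}

In this section, we fix the model, reduce the problem to tracks, and state the classification. We end with two short lemmas that are used repeatedly.

\subparagraph*{Problem statement.}
Let $\Sigma$ be an alphabet of size $\sigma$. A word \emph{contains} another if it has it as a scattered subword. A \emph{stream} of $w\in\Sigma^n$ lists the $n$ pairs $(i,w[i])$ in some order. An \emph{algorithm} for length $n$ has a finite set of states, an initial state, a deterministic transition function that reads one pair, and an output for each state. Its \emph{space} is the number of bits needed to write a state. As in~\cite{ALP}, we do not charge for $n$ or for the computation of a transition or of the output. Our lower bounds allow the algorithm to depend arbitrarily on $n$, while our algorithms are uniform.

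For a language $L$, let $s_L(n)$ be the least space that suffices to decide membership at each length up to $n$. Taking all lengths up to $n$ is necessary because $L$ may be trivial at, say, even lengths. Lower bounds on $s_L$ imply lower bounds at infinitely many exact lengths, which is the convention of~\cite{ALP}.

For a morphism $\mu\colon\Sigma^*\to M$ into a finite monoid, define $s_\mu(n)$ likewise for the task of computing $\mu(w)$. Evaluation in a semigroup $S$ is the case where $\Sigma=S$ and $\mu$ is the product map into $S^1$, the semigroup with an identity adjoined. Languages are also covered:

\begin{lemma}
\label{lem:syntactic}
If $\mu$ is the syntactic morphism of a regular language $L$, there is a constant $c$ such that $s_L(n)\le s_\mu(n)\le c\cdot s_L(n+c)$.
\end{lemma}

\begin{proof}
The value $\mu(w)$ determines whether $w\in L$. Conversely, there are finitely many pairs of words $(x,y)$ such that the answers to the questions ``$xwy\in L$?'' determine $\mu(w)$. For each pair, run a membership algorithm that is first given $x$ and $y$, and then the stream of $w$ with shifted positions.
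\end{proof}

From now on, we fix $\mu\colon\Sigma^*\to M$ and let $k:=|M|$.

\subparagraph*{Tracks.}
The sets $\mu(\Sigma^i)$ are the powers of $\mu(\Sigma)$ in the finite monoid of subsets of $M$, so they form an ultimately periodic sequence. Taking a large multiple of the period, we fix $d\ge2$ such that
\[
\mu(\Sigma^{2d-1})=\mu(\Sigma^{d-1}).
\]
The $d$ \emph{tracks} of a word are its subwords on the residue classes of positions modulo~$d$.

\begin{definition}
For $\alpha,\beta\in\Sigma^N$, we write $\alpha\approx\beta$ if, for all \emph{gaps} $g_1,\dots,g_{N-1}\in\Sigma^{d-1}$,
\[
\mu\bigl(\alpha[1]\,g_1\,\alpha[2]\cdots g_{N-1}\,\alpha[N]\bigr)
=\mu\bigl(\beta[1]\,g_1\,\beta[2]\cdots g_{N-1}\,\beta[N]\bigr).
\]
Exchanging two letters of a word is \emph{harmless} if the result is equivalent to that word under~$\approx$.
\end{definition}

By definition, replacing a track of $w$ by an equivalent word does not change $\mu(w)$. The choice of $d$ gives the following property.

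\begin{lemma}[Substitution]
\label{lem:subst}
Let $\alpha\approx\beta$. If $v$ is obtained from $u$ by replacing a scattered occurrence of $\alpha$ by $\beta$, then $u\approx v$.
\end{lemma}

\begin{proof}
It suffices to show that $\approx$ is preserved when a letter $c$ is inserted at the same place in both words. At either end, this multiplies both images by a common factor. In the interior, a gap becomes a word $gcg'$ of length $2d-1$, which has the same image as some gap of length $d-1$.
\end{proof}

A \emph{summary} for length $N$ is an algorithm such that any two streams that end in the same state are streams of equivalent words. Let $t(N)$ be the least space of a summary. In particular, $\Sigma^N$ has at most $2^{t(N)}$ equivalence classes.

\begin{lemma}
\label{lem:tracks}
We have $t(N)\le s_\mu(dN)$ and $s_\mu(n)\le d\cdot\max_{N\le n}t(N)$.
\end{lemma}

\begin{proof}
Take an algorithm for $\mu$ at length $(N-1)d+1$, and give it $\alpha[i]$ at position $(i-1)d+1$. If streams of $\alpha$ and $\beta$ lead to the same state, continuing both with the same gaps leads to the same output. Hence $\alpha\approx\beta$, and this is a summary.

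Conversely, run a summary on each track. Two words that lead to the same $d$ states have equivalent tracks. Replacing the tracks one at a time shows that they have the same image. So the states determine the output, which can be found by exhaustive search.
\end{proof}

\subparagraph*{The classification.}
We consider the following three conditions. Each is required for all letters $a,b,c,e\in\Sigma$, not necessarily distinct.
\begin{align*}
\Const:&& c^k\;ab\;e^k&\approx c^k\;ba\;e^k\\[3pt]
\Log:&& a^kb^k\;ab\;(ab)^k&\approx a^kb^k\;ba\;(ab)^k\quad\text{and}\\
&& (ab)^k\;ab\;a^kb^k&\approx (ab)^k\;ba\;a^kb^k\\[3pt]
\Sqrt:&& (ab)^k\;ab\;(ab)^k&\approx (ab)^k\;ba\;(ab)^k
\end{align*}
By Lemma~\ref{lem:subst}, they describe when exchanging an $a$ and a $b$, at any distance, is harmless. Under \Const, it suffices that they are far from the ends of the word. Under \Log, it suffices that both letters occur often on both sides and alternate often on \emph{one} side. Under \Sqrt, it suffices that they alternate often on \emph{both} sides. The value of the exponents is not important:

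\begin{lemma}[Pumping]
\label{lem:pump}
If one of these equivalences holds with its exponents replaced by some integer $h$, then it holds with exponent $k$.
\end{lemma}

\begin{proof}
We change one exponent at a time. By symmetry, it suffices to show that $\gamma\rho^h\alpha\approx\gamma\rho^h\beta$ implies $\gamma\rho^k\alpha\approx\gamma\rho^k\beta$, where $\rho,\alpha,\beta$ are nonempty. Filling the last two words with common gaps gives words $x\,r_1\cdots r_k\,y$ and $x\,r_1\cdots r_k\,y'$, where $r_i$ is a copy of $\rho$ with a gap after each letter. Two of the $k+1$ prefixes $x\,r_1\cdots r_i$ have the same image, so repeating the factor between them changes the image of neither word. After enough repetitions, we have $\gamma\rho^{h'}\alpha$ and $\gamma\rho^{h'}\beta$ filled with common gaps, for some $h'\ge h$. Their images are equal by Lemma~\ref{lem:subst}.
\end{proof}

Thus \Const\ implies \Log\ (take $c=e=a$), and \Log\ implies \Sqrt\ (as $(ab)^{2k}$ contains $a^kb^k$). We can now state our main result.

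\begin{theorem}
\label{thm:main}
For any morphism $\mu$ into a finite monoid, the space complexity $s_\mu(n)$ is:
\begin{itemize}
\item $O(1)$ if \Const\ holds;
\item $\Theta(\log n)$ if \Log\ holds and \Const\ fails;
\item $\Theta(\sqrt n)$ if \Sqrt\ holds and \Log\ fails;
\item $\Theta(n)$ if \Sqrt\ fails.
\end{itemize}
The same bounds hold for $s_L(n)$ when $\mu$ is the syntactic morphism of $L$. The regime of a given regular language or finite semigroup is decidable.
\end{theorem}

The statement on languages follows from Lemma~\ref{lem:syntactic}. Decidability holds because $d$ is computable and each condition amounts to finitely many equalities in $M$. The linear upper bound is obtained by storing the word. The six other bounds are proved in Sections~\ref{sec:const} to~\ref{sec:log}. By Lemma~\ref{lem:tracks}, we may prove each of them for $t$ instead of $s_\mu$.

\subparagraph*{Two tools.}
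The first lemma serves for lower bounds. It shows that a single pair of equivalent words already yields a harmless exchange at their first difference.

\begin{lemma}
\label{lem:collision}
If $\gamma\,a\,\alpha\approx\gamma\,b\,\beta$, then $\gamma\,ab\,\alpha\approx\gamma\,ba\,\alpha$. Symmetrically, if $\alpha\,a\,\gamma\approx\beta\,b\,\gamma$, then $\alpha\,ab\,\gamma\approx\alpha\,ba\,\gamma$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:subst}, both $\gamma\,ab\,\alpha$ and $\gamma\,ba\,\alpha$ are equivalent to $\gamma\,bb\,\beta$.
\end{proof}

The second lemma serves for upper bounds. It is a form of the known fact that permutations with interval restrictions are connected by transpositions~\cite{DGH}. Let $P$ be a finite ordered set, with an interval $I_a$ of $P$ for each letter $a$. A word $u\colon P\to\Sigma$ is \emph{admissible} if $p\in I_{u[p]}$ for all $p\in P$.

\begin{lemma}
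\label{lem:interval}
Let $u,v$ be admissible words with the same number of occurrences of each letter. Then $u$ can be turned into $v$ by a sequence of exchanges, through admissible words, without touching any position where $u$ and $v$ agree.
\end{lemma}

\begin{proof}
Let $p$ be the first position where they differ, with $u[p]=a$ and $v[p]=b$. The statement is symmetric in $u$ and $v$, so assume that $\max I_b\le\max I_a$. As the counts agree, there is $q>p$ with $u[q]=b\neq v[q]$. We have $p\in I_a\cap I_b$ and $p<q\le\max I_b\le\max I_a$, so $q\in I_a$. Exchanging positions $p$ and $q$ of $u$ thus gives an admissible word, and the set of differences strictly shrinks. We conclude by induction.
\end{proof}

\section{Constant-Space Out-of-Order Membership}
\label{sec:const}

We start with the condition \Const. The algorithm is a track-by-track version of the one for $\mathbf{Li}\lor\mathbf{Com}$ in~\cite{ALP}.

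\subparagraph*{Constant upper bound.}
It suffices to store a prefix, a suffix, and bounded counters.

\begin{lemma}
\label{lem:const-up}
If \Const\ holds, then $s_\mu(n)=O(1)$.
\end{lemma}

\begin{proof}
Let $\omega\ge1$ be such that $m^\omega=m^{2\omega}$ for all $m\in M$. Put $p:=k\sigma d$ and $T:=3\omega\sigma$. Words of length less than $2p$ are stored in full. Otherwise, write $w=xyz$ where $|x|=p$, $p\le|z|<p+d$, and $d$ divides $|y|$. We store $x$ and $z$. For each track of $y$, we also store the number of occurrences of each letter, both modulo $\omega$ and capped at $T$. We show that these data determine $\mu(w)$.

Each track of $w$ contains some $c^k$ within $x$ and some $e^k$ within $z$. By \Const, we can therefore permute each track of $y$ freely without changing $\mu(w)$.

Let $xy'z$ have the same length and the same data. If the exact counts of $y$ and $y'$ agree on every track, we are done. Otherwise, on some track, $y$ has more of a letter $a$ and fewer of a letter $b$ than $y'$ has. Both differences are multiples of $\omega$, and all four counts are at least $T$. The tracks of $y$ thus have length at least $T$, so each contains some letter $3\omega$ times. By permuting the tracks, we can make $y$ begin with $r^{2\omega}(r')^\omega$, where $r,r'\in\Sigma^d$ differ only in having $a$ and $b$ respectively on the chosen track. Replace this prefix by $r^\omega(r')^{2\omega}$. This preserves the image and the stored data, and it brings the counts closer to those of $y'$. We conclude by induction.
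\end{proof}

\subparagraph*{Logarithmic lower bound.}
Here it is enough to count equivalence classes.

\begin{lemma}
\label{lem:const-low}
If \Const\ fails, then $\Sigma^N$ has at least $N$ classes for every $N$. Hence $t(N)\ge\log_2N$.
\end{lemma}

\begin{proof}
Suppose that $\Sigma^N$ has fewer than $N$ classes, and fix letters $a,b,c,e$. For each letter $x$, there are $0\le i<j<N$ with $c^i\,x\,e^{N-1-i}\approx c^j\,x\,e^{N-1-j}$. The second word has $c$ at position $i+1$. Padding both words, we obtain a word $\delta_x\in\Sigma^N$ such that
\[
c^N\,x\,e^N\approx c^N\,c\,\delta_x.
\]
We apply this rule for $a$ using the first $e^N$ below, and for $b$ using the second. By Lemma~\ref{lem:subst},
\[
c^N\,ab\,e^Ne^N\;\approx\;c^N\,cc\,\delta_a\delta_b\;\approx\;c^N\,ba\,e^Ne^N.
\]
So \Const\ holds, by Lemmas~\ref{lem:subst} and~\ref{lem:pump}.
\end{proof}

\section{Square-Root-Space Out-of-Order Membership}
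\label{sec:sqrt}

We now show that \Sqrt\ characterizes sublinear space, and that $O(\sqrt n)$ bits then always suffice.

\subparagraph*{Square-root upper bound.}
Like the algorithm of~\cite{ALP} for $a^*b^*a^*b^*a^*b^*$, we cut the word into blocks and remember the first letter received in each. That algorithm can reject once many blocks hold two different letters. We cannot, but \Sqrt\ lets us forget the contents of all such blocks except the outermost ones.

\begin{lemma}
\label{lem:sqrt-up}
If \Sqrt\ holds, then $t(N)=O(\sqrt N)$.
\end{lemma}

\begin{proof}
Cut the positions into blocks of length $\lceil\sqrt N\rceil$, the last one possibly shorter. The \emph{root} of a block is the first letter received in it. For letters $x\neq r$, an \emph{$(r,x)$-block} is a block with root $r$ that has received an $x$. We store the roots, and for each pair $(r,x)$ we store:
\begin{itemize}
\item the total number of $x$'s received in blocks with root $r$;
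\item the $2k$ leftmost and $2k$ rightmost $(r,x)$-blocks (all of them if there are at most $4k$), each with a bit vector giving the positions of its $x$'s.
\end{itemize}
This takes $O(\sqrt N)$ bits. To see that it can be maintained, note that the set of $(r,x)$-blocks only grows, so an unstored $(r,x)$-block always has $2k$ stored ones on each side. Suppose that $x$ arrives in a block with root $r$ that is not stored for $(r,x)$ and has fewer than $2k$ stored $(r,x)$-blocks on some side. Then this is its first $x$. We can thus create its bit vector, and drop any block that is no longer among the outermost.

Let streams of $u$ and $v$ end in the same state. We must show that $u\approx v$. Call a position \emph{recorded} if it is set in a bit vector; $u$ and $v$ agree at these positions. Let $P_r$ be the set of unrecorded positions in blocks with root $r$. For $x\ne r$, let $J_{r,x}$ be the interval of $P_r$ formed by the positions whose block has $2k$ stored $(r,x)$-blocks strictly on each side. In both words, every $x$ in $P_r$ lies in $J_{r,x}$.

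A \emph{basic move} exchanges an $r$ and an $x$ within $J_{r,x}$. It is harmless as long as every stored $(r,x)$-block contains an $r$. Indeed, these blocks also contain a recorded $x$, so they provide $(rx)^k$ on each side, and \Sqrt\ applies.

In both words, each block holds its root at some unrecorded position. Call the first unrecorded position of a block its \emph{pivot}. By at most one basic move inside each block, we may assume that in both $u$ and $v$ every pivot holds the root of its block.

Now treat each root $r$ in turn. Apply Lemma~\ref{lem:interval} to the non-pivot positions of $P_r$, allowing $r$ everywhere and $x\neq r$ on $J_{r,x}$. The stored totals ensure that the letter counts agree. It remains to check that each exchange given by the lemma is harmless. If it involves $r$, it is a basic move. Otherwise it exchanges $x$ at $p$ and $y$ at $q$, with $p,q\in J_{r,x}\cap J_{r,y}$. The pivot $o$ of the block of $p$ is also in this intersection. We perform three basic moves on positions $(p,q,o)$:
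\[
(x,y,r)\to(r,y,x)\to(y,r,x)\to(y,x,r).
\]
Only the block of $p$ can temporarily lose its root, and it is stored neither for $(r,x)$ nor for $(r,y)$. So all three moves are harmless.
\end{proof}

\subparagraph*{Linear lower bound.}
When \Sqrt\ fails, some two-letter tracks cannot be compressed at all.

\begin{lemma}
\label{lem:sqrt-low}
If \Sqrt\ fails for the letters $a,b$, then the words of $\{a,b\}^N$ are pairwise inequivalent for every $N$. Hence $t(N)\ge N$.
\end{lemma}

\begin{proof}
Otherwise, write two distinct equivalent words as $\gamma a\alpha$ and $\gamma b\beta$. Lemma~\ref{lem:collision} gives $\gamma\,ab\,\alpha\approx\gamma\,ba\,\alpha$. Since $(ab)^N$ contains both $\gamma$ and $\alpha$, Lemmas~\ref{lem:subst} and~\ref{lem:pump} show that \Sqrt\ holds for $a,b$.
\end{proof}

\section{Logarithmic-Space Out-of-Order Membership}
\label{sec:log}

It remains to show that there is no regime between $\log n$ and $\sqrt n$. We give the lower bound first, then the algorithm, and then an example on each side of the boundary.

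\subparagraph*{Square-root lower bound.}
To derive \Log\ from Lemma~\ref{lem:collision}, we need two equivalent words whose common prefix has only two runs. The next proposition finds such a pair for any algorithm with little memory.

\begin{proposition}
\label{prp:core}
Let $s\ge1$ be an integer and let $N\ge48s^2$. For any algorithm on $\{a,b\}^N$ with at most $2^s$ states, there are two distinct words whose longest common prefix is in $a^*b^*$ and which have streams ending in the same state.
\end{proposition}

The streams first scatter $a$'s over $6s$ blocks, too many for the algorithm to keep one bit about each. They then complete some initial blocks with $a$'s and the next block with $b$'s. This is done in an order that prevents the algorithm from locating the first $a$ of that block. The difficulty is circular: which scatterings can be hidden in this way depends on the state reached after the scattering. We resolve this by drawing the candidates so that their distribution does not depend on that state. The entropy estimate in the proof is the usual one for the augmented index problem (see, e.g., \cite{BJKK}).

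\begin{proof}
Split the first $48s^2$ positions into $m:=6s$ consecutive blocks of length $\ell:=8s$. Inside a block, number the positions from $1$ to $\ell$. For a state $q$, a letter $x$ and a set $Z$ of positions, let $q\cdot x^Z$ be the state reached from $q$ by receiving $x$ at the positions of $Z$, in increasing order. Let $\nu$ be the distribution of $[i,\ell]\setminus Z$, where $i\in[1,\ell]$ and $Z\subseteq[1,\ell]$ are uniform and independent.

\medskip\noindent\textbf{One block.}
Fix a block and a state $q$. Give each subset $Z$ of the block the colour $\chi(Z):=(q\cdot a^Z,\;q\cdot b^Z)$, so that there are at most $2^{2s}$ colours. Consider the following \emph{experiment from $q$}. Draw $i$ and $Z^0$ uniformly and independently. Then draw $Z^1$ uniformly among the sets that have the same colour as $Z^0$ and the same intersection with $[1,i-1]$. For $\varepsilon\in\{0,1\}$, put
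\[
X^\varepsilon:=[i,\ell]\setminus Z^\varepsilon,
\qquad
Y:=[1,i-1]\setminus Z^0=[1,i-1]\setminus Z^1.
\]
The block is the disjoint union of $X^\varepsilon$, $Z^\varepsilon$ and $Y$. To \emph{complete $X^\varepsilon$ with $x$} means to send $x$ on $Z^\varepsilon$ and then on $Y$. The experiment \emph{succeeds} if $i$ belongs to exactly one of $Z^0$ and $Z^1$. We claim that:
\begin{enumerate}
\item[(i)] each of $X^0$ and $X^1$ has distribution $\nu$;
\item[(ii)] for each $x\in\{a,b\}$, completing $X^0$ or $X^1$ with $x$ leads from $q$ to the same state;
\item[(iii)] the experiment succeeds with probability at least $1/4$.
\end{enumerate}
For fixed $i$, the set $Z^1$ is obtained by resampling $Z^0$ inside its cell of a partition, so it is uniform. This gives~(i). Point~(ii) holds because $\chi(Z^0)=\chi(Z^1)$.

For~(iii), let $p$ be the probability that $i\in Z^0$, conditioned on $i$, $\chi(Z^0)$ and $Z^0\cap[1,i-1]$. Under this conditioning, $Z^0$ and $Z^1$ are independent and identically distributed. So the success probability is $\mathbb E[2p(1-p)]$. Writing $h$ for the binary entropy function, the chain rule gives
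\[
\mathbb E[h(p)]=\frac1\ell\,H\bigl(Z^0\mid\chi(Z^0)\bigr)\ge\frac{\ell-2s}{\ell}=\frac34.
\]
By Pinsker's inequality, $h(p)\le1-2(p-\frac12)^2=\frac12+2p(1-p)$, and (iii) follows.

\medskip\noindent\textbf{All blocks.}
Given one subset $X_j$ of each block, let $\Phi(X_1,\dots,X_m)$ be the state reached from the initial state by receiving $a$ on their union, in increasing order. Choose a state $q_1$ that $\Phi$ takes with probability at least $2^{-s}$ under the product distribution $\nu^m$.

For $j=1,\dots,m$, run the experiment on block $j$ from $q_j$, with fresh randomness. Call the resulting position and sets $i_j,X_j^0,X_j^1$. Let $q_{j+1}$ be the state reached from $q_j$ by completing either set with $a$, which is well defined by~(ii). Let $F$ be the number of failed experiments, and let
\[
A:=\bigl\{\varepsilon\in\{0,1\}^m : \Phi(X_1^{\varepsilon_1},\dots,X_m^{\varepsilon_m})=q_1\bigr\}.
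\]
Points (i) and (iii) hold for each experiment conditionally on all earlier ones. By~(i), for each fixed $\varepsilon$ the tuple $(X_j^{\varepsilon_j})_j$ has distribution $\nu^m$. Hence $\mathbb E|A|\ge2^{m-s}$. By~(iii), and since $(7/8)^6<1/2$,
\[
\mathbb E\bigl[2^F\bigr]\le(7/4)^m=2^m(7/8)^{6s}<2^{m-s}.
\]
We can thus fix an outcome in which $|A|>2^F$. Then two distinct vectors $\varepsilon,\varepsilon'\in A$ agree on all blocks where the experiment failed. Let $j$ be the last index where they differ. The experiment on block $j$ succeeded.

\medskip\noindent\textbf{The two streams.}
For each $\eta\in\{\varepsilon,\varepsilon'\}$, build a stream as follows.
\begin{enumerate}
\item Send $a$ on $X_1^{\eta_1}\cup\dots\cup X_m^{\eta_m}$. Both streams reach $q_1$.
\item Complete blocks $1,\dots,j-1$ with $a$. Both streams reach $q_j$.
\item Complete block $j$ with $b$. By~(ii), the states are again equal.
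\item Send $a$ on all remaining positions, in increasing order. These positions are the same in both streams, because $\varepsilon$ and $\varepsilon'$ agree after $j$.
\end{enumerate}
The final states are equal. Both words begin with $a^{(j-1)\ell}\,b^{\,i_j-1}$. As $i_j$ belongs to exactly one of $X_j^0$ and $X_j^1$, the next letter is $a$ in one word and $b$ in the other.
\end{proof}

\begin{lemma}
\label{lem:log-low}
If \Log\ fails, then $t(N)\ge\sqrt{N/48}$ for all $N\ge48$.
\end{lemma}

\begin{proof}
Suppose that $t(N)\le s:=\lfloor\sqrt{N/48}\rfloor$, and fix distinct letters $a,b$. Apply Proposition~\ref{prp:core} to an optimal summary restricted to $\{a,b\}$. It gives $\gamma a\alpha\approx\gamma b\beta$ with $\gamma\in a^*b^*$, so $\gamma\,ab\,\alpha\approx\gamma\,ba\,\alpha$ by Lemma~\ref{lem:collision}. Now $a^Nb^N$ contains $\gamma$ and $(ab)^N$ contains $\alpha$. Lemmas~\ref{lem:subst} and~\ref{lem:pump} thus give the first equivalence of \Log.

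Next, apply the proposition with positions numbered from the right and with $a$ and $b$ interchanged. It gives $\alpha a\gamma\approx\beta b\gamma$ with $\gamma\in a^*b^*$, and the second equivalence follows in the same way. So \Log\ holds.
\end{proof}

\subparagraph*{Logarithmic upper bound.}
We now assume \Log\ and prove the last bound of Theorem~\ref{thm:main}.

\begin{lemma}
\label{lem:log-up}
If \Log\ holds, then $t(N)=O(\log N)$.
\end{lemma}

The algorithm is simple. For each letter $a$, it stores the positions of the first $2k$ and last $2k$ occurrences of $a$ in the word $u$, together with the \emph{power sums}
\[
\sum_{i\,:\,u[i]=a}i^{\,r}\qquad(0\le r\le D),
\]
where $D$ is a constant fixed below. These data take $O(\log N)$ bits and can be maintained in any order. We must show that they determine the class of $u$. We first check that the location of the alternations required by \Log\ does not matter.

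\begin{claim}
\label{clm:anywhere}
Let $u$ contain $(ab)^{4k+5}$ with $a\ne b$, and let positions $i<j$ hold $a$ and $b$ in some order. If each of $a$ and $b$ occurs at least $2k$ times before $i$ and at least $2k$ times after $j$, then exchanging positions $i$ and $j$ is harmless.
\end{claim}

\begin{proof}
A word with $2k$ occurrences of each of $a,b$ contains $a^kb^k$ or $b^ka^k$, according to which letter first occurs for the $k$-th time. Also, $(ab)^{k+1}$ contains both $(ab)^k$ and $(ba)^k$. So \Log\ applies directly if $(ab)^{k+1}$ occurs before $i$ or after $j$.

Otherwise, consider the $4k+5$ copies of $ab$. At most two of them meet or straddle $i$ or $j$, so at least $2k+3$ lie strictly between $i$ and $j$. Hence some position $o$ holding $a$ is separated from each of $i$ and $j$ by an occurrence of $(ab)^{k+1}$. On positions $(i,o,j)$, both exchanges in
\[
(a,a,b)\leftrightarrow(a,b,a)\leftrightarrow(b,a,a)
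\]
are then harmless by the first case.
\end{proof}

Fix two words with the same data. They agree on the stored positions, which we call \emph{frozen}. Let $P$ be the set of the other positions. The restrictions of the two words to $P$ still have equal power sums. Let $I_a$ be the interval of those positions of $P$ that have $2k$ frozen $a$'s on each side. Both words are admissible on $P$ for these intervals.

In the rest of the proof, all words have these same frozen letters, and admissibility refers to their restriction to $P$. We use the following notions, where $C\subseteq\Sigma$.
\begin{itemize}
\item Distinct letters $a,b$ are \emph{$K$-linked} in $u$ if $u|_P$ contains both $(ab)^K$ and $(ba)^K$.
\item The set $C$ is \emph{$K$-connected} in $u$ if the graph of $K$-links on $C$ is connected.
\item A word $v$ is a \emph{$C$-rearrangement} of $u$ if both are admissible, they have the same letter counts, and they differ only at positions where both hold letters of $C$.
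\end{itemize}
Claim~\ref{clm:anywhere} lets us exchange linked letters. This extends to connected sets:

\begin{proposition}
\label{prp:rearrange}
There are constants $K\ge1$ and $K'>K\sigma^2$, depending only on $k$ and $\sigma$, with the following property. If $v$ is a $C$-rearrangement of $u$, and $C$ is $K'$-connected in $u$ and $K$-connected in $v$, then $u\approx v$.
\end{proposition}

\begin{proof}[Proof sketch]
We first treat a single exchange, by induction on $|C|$. Let $c$ be the letter whose interval ends first. The intersections of $I_c$ with the other intervals are nested. This lets us turn links with $c$ into links between its neighbours, so that $C\setminus\{c\}$ becomes connected. The induction hypothesis then reduces any exchange involving $c$ to an exchange of linked letters. For a general rearrangement, we copy into $u$ a bounded set of letters that witnesses connectivity in $v$, and apply Lemma~\ref{lem:interval}. The full proof is in Appendix~\ref{app:rearrange}.
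\end{proof}

The power sums take care of letters that are not connected. For disjoint $A,B\subseteq\Sigma$, erase from $u|_P$ all letters outside $A\cup B$. A \emph{switch} between $A$ and $B$ is a pair of consecutive remaining letters, one from each set. The next claim is the classical uniqueness argument for the Markov moment problem~\cite{KN}. It generalizes the use of sums of squares in~\cite{ALP}. Note that it assumes nothing about the switches of $v$.

\begin{claim}
\label{clm:moments}
Let $u|_P$ and $v|_P$ have the same power sums up to degree $D$. If $u$ has at most $D$ switches between $A$ and $\Sigma\setminus A$, then the letters of $A$ occupy the same set of positions in $u$ and in $v$.
\end{claim}

\begin{proof}
Placing one root inside each switch gives a polynomial $f$ of degree at most $D$ such that, for $p\in P$, we have $f(p)>0$ if $u[p]\in A$ and $f(p)<0$ otherwise. As the power sums agree,
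\[
\sum_{p\in P}f(p)\,\bigl(\mathbf 1_{u[p]\in A}-\mathbf 1_{v[p]\in A}\bigr)=0.
\]
Every term is nonnegative, so every term is zero.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:log-up}]
Take $K,K'$ from Proposition~\ref{prp:rearrange}, set $D:=4K'\sigma^2$, and let $u,v$ have the same data.

If two letters are not $H$-linked, there are fewer than $2H$ switches between them. Each switch between sets $A$ and $B$ is a switch between a letter of $A$ and a letter of $B$. So if no $H$-link joins $A$ to $B$, there are at most $2H\sigma^2$ switches between them. If some $H$-link joins them, there are at least $2H-1$.

Let $C$ be a connected component of the graph of $K'$-links of $u$. Then $u$ has at most $2K'\sigma^2$ switches between $C$ and its complement. By Claim~\ref{clm:moments}, $C$ occupies the same positions in $u$ and in $v$.

We claim that $C$ is $K$-connected in $v$. Otherwise, split $C$ into nonempty sets $A,B$ that no $K$-link of $v$ joins. Then $v$ has at most $2K\sigma^2$ switches between $A$ and $B$, and hence at most $2K\sigma^2+2K'\sigma^2\le D$ between $A$ and its complement. By Claim~\ref{clm:moments} with the roles of the words reversed, $A$ occupies the same positions in both words, and so does $B=C\setminus A$. Thus $u$ has at most $2K\sigma^2<2K'-1$ switches between $A$ and $B$. This is impossible, since a $K'$-link of $u$ joins them.

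We now go from $u$ to $v$ one component at a time, overwriting the positions occupied by $C$ with the letters that $v$ has there. The power sums of degree $0$ show that each step is a $C$-rearrangement. Links within $C$ do not depend on the other components, so Proposition~\ref{prp:rearrange} applies to each step. Hence $u\approx v$.
\end{proof}

This completes the proof of Theorem~\ref{thm:main}. We illustrate it on two examples.

\begin{example}
\label{ex:runs}
For every $m\ge1$, the language $(a^*b^*)^m$ over $\{a,b\}$ takes $\Theta(\log n)$ space. A word that contains $(ab)^{m+1}$ or $(ba)^{m+1}$ is rejected in every context. So \Log\ holds with exponent $m+1$, which suffices by Lemma~\ref{lem:pump}.

To see that \Const\ fails, consider $a^h\,ab\,b^h$ and $a^h\,ba\,b^h$ with $h\ge\max(k,m)$. Fill the first $m-1$ gaps and the last $h$ gaps with $b$'s, and the other gaps with $a$'s. The first word then has $m$ runs of $a$'s and is accepted, while the second has $m+1$ and is rejected.
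\end{example}

\begin{example}
\label{ex:abc}
The language $\Sigma^*a\Sigma^*b\Sigma^*c\Sigma^*$ over $\Sigma=\{a,b,c\}$ takes $\Theta(\sqrt n)$ space. For \Sqrt, consider any word in which we exchange two letters that alternate often on both sides. If the letters are $a$ and $b$, the exchange affects neither the earliest occurrence of the subword $ab$ nor the $c$'s. The case of $b$ and $c$ is symmetric. If the letters are $a$ and $c$, it affects neither the first $a$, nor the last $c$, nor the $b$'s. Membership is preserved in all cases.

To see that \Log\ fails, consider $b^ka^k\,ba\,(ba)^k$ and $b^ka^k\,ab\,(ba)^k$. Fill the first $k$ gaps with $b$'s, the gap between the two exchanged letters with $c$'s, and the other gaps with $a$'s. Only the first word then contains $abc$.
\end{example}

\section{Semigroup Evaluation and Known Orders}
\label{sec:consequences}

We give two complements to Theorem~\ref{thm:main}. The first restates the conditions for semigroups without reference to tracks. The second explains where the square-root regime comes from.

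\subparagraph*{Equations for semigroups.}
In a finite semigroup $S$, write $e\le x$ if $e\in S^1xS^1$. In the equations below, $x,y$ range over $S$ and $p,s,t,u$ range over $S^1$. The variables $e,e',f,f'$ range over the idempotents of $S$ such that $e\le x$, $e'\le y$, and each of $f,f'$ is below both $x$ and $y$.
\begin{align}
f\;s\,xty\,u\;f'&=f\;s\,ytx\,u\;f'\label{eq:sqrt}\\
epe'\;s\,xty\,u\;f&=epe'\;s\,ytx\,u\;f\label{eq:log1}\\
f\;s\,xty\,u\;epe'&=f\;s\,ytx\,u\;epe'\label{eq:log2}
\end{align}

\begin{theorem}
\label{thm:semigroup}
Out-of-order evaluation for a finite semigroup $S$ takes $O(\log n)$ space if $S$ satisfies \eqref{eq:log1} and~\eqref{eq:log2}, and $\Omega(\sqrt n)$ space otherwise. It takes $O(\sqrt n)$ space if $S$ satisfies~\eqref{eq:sqrt}, and $\Theta(n)$ space otherwise.
\end{theorem}

\begin{proof}
Let $\mu\colon S^*\to S^1$ be the product map. We show that \eqref{eq:sqrt} is equivalent to \Sqrt, and that \eqref{eq:log1} and~\eqref{eq:log2} are equivalent to the two halves of \Log. In each case, the equivalence has the form $\gamma\,xy\,\delta\approx\gamma\,yx\,\delta$, and the equation has the form $\ell\,s\,xty\,u\,r=\ell\,s\,ytx\,u\,r$.

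Assume the equation. As in Lemma~\ref{lem:pump}, a power $\rho^k$ filled with gaps has a factor that includes a whole copy of $\rho$ and can be repeated without changing the product. The product therefore lies in $S^1gS^1$ for an idempotent $g$ that is below every letter of $\rho$. Applying this to the powers in $\gamma$ and $\delta$ shows that, for any gaps, the required equality follows from an instance of the equation.

Conversely, assume the equivalence. Let $J$ be the ideal of $S$ generated by the idempotents. Every element of $J$ is a product of exactly $d-1$ elements of $S$, so it is the image of a gap. If an idempotent $g$ is below $z_1,\dots,z_h$, write $g=p_iz_iq_i$ for each $i$. Then
\[
g=(gp_1)\,z_1\,(q_1gp_2)\,z_2\cdots z_h\,(q_hg),
\]
and all factors in parentheses are in $J$. In this way we can write $\ell$ as the letters of $\gamma$ separated and surrounded by elements of $J$. We can likewise write $r$ using the letters of $x\delta$. Let $r'$ be the result of replacing this first $x$ by $y$. The equivalence $\gamma\,y\,(x\delta)\approx\gamma\,x\,(y\delta)$ now gives
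\[
\ell\,v\,y\,v'\,r=\ell\,v\,x\,v'\,r'\qquad\text{for all }v,v'\in S^1.
\]
So both sides of the equation are equal to $\ell\,s\,xtx\,u\,r'$.
\end{proof}

\begin{example}
The syntactic semigroup of the language of Example~\ref{ex:abc} takes $\Theta(\sqrt n)$ space. The lower bound is inherited from the language. To check~\eqref{eq:sqrt}, represent $x,y$ by words, and represent $f,f'$ by words that have many alternating copies of them as factors. If $x,y$ together use all three letters, both sides are zero. If they use one letter, then $x=y$, because each letter is idempotent. If they use two, the case analysis of Example~\ref{ex:abc} applies.
\end{example}

\subparagraph*{Known orders.}
Suppose now that the algorithm may depend on the order of the stream, and measure the space for the worst order.

\begin{theorem}
\label{thm:known}
When the order is known in advance, the space complexity of a morphism or regular language is $O(1)$ if \Const\ holds, $\Theta(\log n)$ if \Sqrt\ holds and \Const\ fails, and $\Theta(n)$ if \Sqrt\ fails.
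\end{theorem}

\begin{proof}
The reductions of Lemmas~\ref{lem:syntactic} and~\ref{lem:tracks} remain valid for known orders. So do Lemmas~\ref{lem:const-low} and~\ref{lem:sqrt-low}, which only count classes. It remains to give a logarithmic bound under \Sqrt.

We first show that $\Sigma^N$ then has polynomially many classes. Given a word, search greedily for $(ab)^k$ from the left and from the right, for every pair of distinct letters $a,b$. Mark all matched positions. The marks cut the rest of the word into $O(1)$ segments. An unfinished search is waiting for $a$ or for $b$, so it cannot cross a segment that has both. Hence a segment with both letters has a marked $(ab)^k$ on each side. By \Sqrt, we can sort every segment. So every word is equivalent to a word with $O(1)$ runs, and there are $N^{O(1)}$ such words.

The algorithm stores the class of the subword formed by the letters received so far. Since the order is known, the position of the next letter tells it where this letter is inserted in the subword. By Lemma~\ref{lem:subst}, this determines the new class.
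\end{proof}

A fooling set bound holds for one fixed order. For languages in the square-root regime, fooling sets therefore give nothing beyond $\Omega(\log n)$.

\section{Conclusion and Future Work}
\label{sec:conclusion}

We have determined, up to a constant factor, the deterministic space complexity of out-of-order membership for every regular language and of out-of-order evaluation for every finite semigroup. Dropping the neutral element adds exactly one regime to the three known for monoids, namely $\Theta(\sqrt n)$.

Several questions remain. We did not optimize time. It is shown in~\cite{ALP} that constant time per letter is possible in linear space, and one may ask whether it is compatible with optimal space, including for the final answer. We showed that the regime is decidable, but did not determine the complexity of finding it from an automaton. Finally, our lower bounds only concern deterministic algorithms, and we leave the randomized classification open.

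\appendix

\section{Proof of Proposition~\ref{prp:rearrange}}
\label{app:rearrange}

We keep the setting of Section~\ref{sec:log}. All positions and occurrences below are in $P$, and distance means Hamming distance. We use two observations throughout. First, changing $\Delta$ positions turns a $K$-link into a $(K-\Delta)$-link. Second, in an admissible word, any position between two occurrences of $a$ lies in $I_a$.

We first show that a few letters can be prescribed freely, with the letter counts repaired elsewhere.

\begin{claim}
\label{clm:overwrite}
Let $|C|=m$, and let $Z\subseteq P$ have size at most $z$. Let $u,u^*$ be admissible words that differ only at positions of $Z$ where both hold letters of $C$. If $C$ is $(mz+2)$-connected in $u$, then $u$ has a $C$-rearrangement at distance at most $mz$ that agrees with $u^*$ on $Z$.
\end{claim}

\begin{proof}
Start from $u^*$. For each position where a letter $a$ of $u$ has become $b\ne a$, take a simple path $b=c_0,\dots,c_h=a$ of $(mz+2)$-links of $u$ within $C$. For each $r<h$, choose an occurrence of $c_r$ in $u$ that lies between two occurrences of $c_{r+1}$, is outside $Z$, and has not been chosen before. Write $c_{r+1}$ there, which preserves admissibility. In total, the path removes one $b$ and adds one $a$, so the counts of $u$ are restored at the end.

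At most $(m-1)z$ positions are chosen. A choice is always possible, because a link offers $mz+1$ candidates and at most $z+(m-1)z$ positions are excluded.
\end{proof}

Say that an integer $K$ is \emph{sufficient for $m$} if the following holds, for any length and any frozen positions. Whenever a set $C$ of $m$ letters is $K$-connected in an admissible word, every exchange of two letters of $C$ that yields an admissible word is harmless.

\begin{claim}
\label{clm:bounded}
If $K$ is sufficient for $|C|$ and $C$ is $(K+\Delta)$-connected in $u$, then every $C$-rearrangement of $u$ at distance at most $\Delta$ is equivalent to $u$.
\end{claim}

\begin{proof}
The exchanges given by Lemma~\ref{lem:interval} involve only letters of $C$. All intermediate words are within distance $\Delta$ of $u$, so $C$ is $K$-connected in each of them.
\end{proof}

\begin{claim}
\label{clm:sufficient}
For every $m\ge1$, some integer $K_m$ depending only on $m$ and $k$ is sufficient for~$m$.
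\end{claim}

\begin{proof}
We can take $K_1:=1$. By Claim~\ref{clm:anywhere}, we can take $K_2:=4k+5$. Indeed, if exchanging $a$ and $b$ preserves admissibility, both positions lie in $I_a\cap I_b$, so they have $2k$ frozen occurrences of each letter on each side. For $m\ge3$, define
\[
H:=K_{m-1}+m(K_2+1)+2,\qquad z:=mH+2,\qquad K_m:=H+2z+2.
\]
Let $C$ have size $m$ and be $K_m$-connected in an admissible word $u$. Let positions $i,j$ hold distinct letters of $C$. Write $\tau$ for the operation that exchanges these two positions, and assume that $\tau u$ is admissible. We show that $u\approx\tau u$.

Choose $c\in C$ with $\max I_c$ minimal, and put $C':=C\setminus\{c\}$. For all $b,e\in C$ we then have
\begin{equation}
\label{eq:nested}
\min I_b\le\min I_e\quad\Longrightarrow\quad I_c\cap I_e\subseteq I_b.
\end{equation}

\medskip\noindent\textbf{Step 1: making $C'$ connected.}
Call \emph{neighbours} the letters of $C$ that are $K_m$-linked to $c$ in $u$. Let $g$ be a neighbour with $\min I_g$ minimal. For every other neighbour $e$, choose an occurrence of $e(ce)^H$ that avoids $i$ and $j$. Its $c$'s lie in $I_c\cap I_e$, which is included in $I_g$ by~\eqref{eq:nested}. So replacing all these $c$'s by $g$ gives an admissible word.

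Apply Claim~\ref{clm:overwrite} to this replacement and the set $\{c,g\}$, with $Z$ consisting of the replaced positions together with $i$ and $j$. We obtain a $\{c,g\}$-rearrangement $u_1$ of $u$, at distance at most $2z$, that agrees with $u$ at $i$ and $j$. Hence $\tau u_1$ is admissible, and it is a $\{c,g\}$-rearrangement of $\tau u$ at the same distance. The letters $c,g$ are $(K_2+2z)$-linked in both $u$ and $\tau u$, so Claim~\ref{clm:bounded} gives
\[
u\approx u_1\qquad\text{and}\qquad\tau u\approx\tau u_1.
\]
Every $K_m$-link of $u$ is still an $H$-link of $u_1$. Moreover, $g$ is now $H$-linked to every other neighbour. Any path through $c$ can thus be rerouted through $g$, and $C'$ is $H$-connected in~$u_1$.

It remains to show that $u_1\approx\tau u_1$. If neither $i$ nor $j$ holds $c$, this is the induction hypothesis. So assume that $u_1[i]=c$ and $u_1[j]=a\in C'$.

\medskip\noindent\textbf{Step 2: reducing to linked letters.}
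Choose $b\in C'$ with $\min I_b$ minimal. By~\eqref{eq:nested}, we have $i,j\in I_c\cap I_a\subseteq I_b$. Choose an occurrence of $(cg)^{K_2}c$ in $u_1$. Its $g$'s lie in $I_c\cap I_g\subseteq I_b$. So writing $b$ over these $g$'s and at position $j$ gives an admissible word.

Apply Claim~\ref{clm:overwrite} to this replacement and the set $C'$. We obtain a $C'$-rearrangement $u_2$ of $u_1$, at distance at most $(m-1)(K_2+1)$, with $u_2[i]=c$ and $u_2[j]=b$. As $i,j\in I_b\cap I_c$, the word $\tau u_2$ is admissible, and it is a $C'$-rearrangement of $\tau u_1$ at the same distance. The set $C'$ is $(H-2)$-connected in both $u_1$ and $\tau u_1$. By the induction hypothesis and Claim~\ref{clm:bounded},
\[
u_1\approx u_2\qquad\text{and}\qquad\tau u_1\approx\tau u_2.
\]
No $c$ has moved in this step, so $u_2|_P$ contains $(cb)^{K_2}c$. Thus $b$ and $c$ are $K_2$-linked in $u_2$, and $u_2\approx\tau u_2$ by the case $m=2$. Chaining the equivalences gives $u\approx\tau u$.
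\end{proof}

\begin{proof}[Proof of Proposition~\ref{prp:rearrange}]
Let $K:=\max_{m\le\sigma}K_m$ and $K':=K+4K\sigma^2+2$. Take a spanning tree of the $K$-links of $v$ on $C$. Each link is witnessed by at most $4K$ positions, so a set $Z$ of at most $4K\sigma$ positions witnesses that $C$ is $K$-connected in $v$. Both $u$ and $v$ hold letters of $C$ on $Z$.

By Claim~\ref{clm:overwrite}, $u$ has a $C$-rearrangement $u'$ at distance at most $4K\sigma^2$ that agrees with $v$ on $Z$. By Claim~\ref{clm:bounded}, $u\approx u'$. Lemma~\ref{lem:interval} now leads from $u'$ to $v$ by exchanges of letters of $C$ that do not touch $Z$. So $C$ is $K$-connected in every intermediate word, and each exchange is harmless by Claim~\ref{clm:sufficient}. Hence $u\approx v$.
\end{proof}

\end{document}
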